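\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\bK}{\overline{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Classifying quantum binary polyhedral groups]
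{A short proof of the classification of\\ quantum binary polyhedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Kirkman, Walton and Zhang determined the finite dimensional Hopf
algebras that act inner faithfully on a quantum plane, preserving the
grading and with trivial homological determinant. We prove their theorem by
short computations with the four matrix coefficients of the action. No
earlier classification of quantum subgroups is used, and roots of unity of
odd and even order are treated together. We also show that the exceptional
family at a primitive fourth root of unity has only one member.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Throughout, the base field $k$ is algebraically closed and has characteristic
zero. The \emph{quantum planes}
$$k_J[u,v]=k\langle u,v\rangle/(vu-uv-u^2),\qquad
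k_q[u,v]=k\langle u,v\rangle/(vu-quv)\quad(q\in k^\times)$$
are the Artin-Schelter (AS) regular algebras of global dimension two that are
generated in degree one. Chan, Kirkman, Walton and Zhang \cite{CKWZ} found the
Hopf algebras that play the role, for these algebras, of Klein's finite
subgroups of $SL_2(k)$. Our purpose is to give a simpler proof of their
classification. The setting is as follows.

\begin{hypothesis}
\label{hyp}
\begin{enumerate}[(1)]
\item $H$ is a Hopf algebra with $1<\dim H<\infty$.
\item $R$ is a quantum plane.
\item $R$ is an inner faithful left $H$-module algebra whose homogeneous
components are $H$-stable.
\item The homological determinant of the action is trivial.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[{\cite[Theorem 0.4]{CKWZ}}]
\label{main}
Every pair $(H,R)$ satisfying Hypothesis~\ref{hyp} appears in Table~1, and every
line of the table is realized. Consequently:
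\begin{enumerate}[(a)]
\item a commutative $R$ admits only cocommutative $H$;
\item a non-PI $R$ admits only $H$ that are commutative and cocommutative;
\item a noncommutative PI $R$ admits some $H$ that is neither commutative nor
cocommutative;
\item a non-semisimple $H$ occurs only for $R\cong k_q[u,v]$ with $q$ a root of
unity of order at least $3$.
\end{enumerate}
\end{theorem}

\noindent{\it Notation.} Put $U=R_1=ku\oplus kv$, and write $H^\circ$ for the dual
Hopf algebra. The groups $C_n$ and $D_{2n}$ ($n\geq2$) are cyclic of order $n$ and
dihedral of order $2n$. In the table, $\tG$ and $\Gamma$ are finite subgroups of
$SL_2(k)$ and $PSL_2(k)$, respectively, and the sequences are exact. The other
Hopf algebras are given in Definitions~\ref{defD}, \ref{defT} and~\ref{defu}. The
table is to be read up to a change of basis of $U$, which may replace $q$ by
$q^{-1}$.

{\small
\[
\renewcommand{\arraystretch}{1.25}
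\begin{array}{|l|l|l|}
\hline
R & H & \text{Result}\\
\hline\hline
k[u,v] & k\tG & \ref{easy}\\
\hline
k_J[u,v] & kC_2 & \ref{easy}\\
\hline
k_q[u,v],\ \ord(q)=\infty & kC_n & \ref{easy}\\
\hline
k_{-1}[u,v] & kC_n,\quad kD_{2n},\quad (kD_{2n})^\circ, & \ref{minus}\\
 & \cD(\tG)^\circ \text{ with $\tG$ nonabelian} & \\
\hline
k_q[u,v],\ 3\leq\ord(q)<\infty &&\\
\quad U \text{ non-simple} & kC_n,\quad (T_{q,\alpha,n})^\circ & \ref{taft}\\
\quad U \text{ simple, $\ord(q)$ odd}
 & (k\tG)^\circ\hookrightarrow H^\circ\twoheadrightarrow
 \mathfrak u_q(\mathfrak{sl}_2)^\circ & \ref{simple}\\
\quad U \text{ simple, $\ord(q)$ even, } q^4\neq1
 & (k\Gamma)^\circ\hookrightarrow H^\circ\twoheadrightarrow
 \mathfrak u_{2,q}(\mathfrak{sl}_2)^\circ & \ref{simple}\\
\quad U \text{ simple, } q^4=1
 & (k\Gamma)^\circ\hookrightarrow H^\circ\twoheadrightarrow
 \mathfrak u_{2,q}(\mathfrak{sl}_2)^\circ, \text{ or} & \ref{simple}\\
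 & (k\Gamma)^\circ\hookrightarrow H^\circ\twoheadrightarrow
 \mathfrak u_{2,q}(\mathfrak{sl}_2)^\circ/(b-ca^2) & \\
\hline
\end{array}
\]}
\begin{center} Table 1: The pairs $(H,R)$ \end{center}
\medskip

The proof in \cite{CKWZ} is divided according to whether $H$ is semisimple. It
draws on Nakayama automorphisms \cite{CWZ}, on self-dual modules \cite{KSZ}, on
a theorem of \c{S}tefan \cite{St}, and on the classifications of finite quantum
subgroups by M\"uller \cite{Mu} for $\ord(q)$ odd and by Bichon and Natale
\cite{BN} for $q=-1$. The other even orders require a separate analysis of Hopf
ideals, coradical filtrations and crossed products. More recently, Garc\'ia
and Vallejos \cite{GV} have extended the methods of \cite{Mu,AG} to quantum
subgroups of $SL_q(2)$, finite or not, at even order.

We use none of these results. The algebra $K=H^\circ$ is generated by the entries
$a,b,c,d$ of the matrix of the coaction on $U$. For $R=k_q[u,v]$ they are
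eigenvectors of $S^2$, with eigenvalues $1,q^2,q^{-2},1$. The hard case is
$3\leq\ord(q)<\infty$ with $U$ simple, where one has to identify the quotient $\bK$
of $K$ by its commutative Frobenius subalgebra $N$. This takes two steps.
\begin{itemize}
\item If $b$ vanishes in $\bK$, then all monomials in $b,d$ of degree $\ord(q)$ lie in
$N$, where $S^2$ is the identity. This forces $b=0$ in $K$ [Lemma~\ref{lift}].
\item If $b$ and $c$ survive in $\bK$, then, with one exception, the map from $\bK$
to the tensor product of its two triangular quotients shows that $\bK$ is as
large as possible [Proposition~\ref{small}].
\end{itemize}

The first step is the main new argument. The other ideas have earlier
sources. The matrix equation of Section~\ref{sec2} is that of Dubois-Violette
and Launer \cite{DL}, and its consequences for $S^2$ are in the spirit of
\cite{St,CWZ}. Eigenvalues of $S^2$ and of conjugation by $a$ are used in
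\cite[Section 6.3]{CKWZ}. The map in the second step is the usual quantum
Gauss decomposition \cite{PW}. For $q=-1$ we give a direct proof of the
description by graded twisting due to Bichon, Neshveyev and Yamashita
\cite{BNY1,BNY2}, which has its roots in \cite{Po,BN}.

The same computations show which extensions in Table~1 occur.

\begin{theorem}[Propositions~\ref{exist} and~\ref{eight}]
\label{extra}
Let $3\leq\ord(q)<\infty$. The Hopf algebras $H^\circ$ with $U$ simple are exactly the
following.
\begin{enumerate}[(a)]
\item The algebras $K_\Gamma$ of Section~\ref{sec6}. Here $\Gamma$ is a finite subgroup of
$SL_2(k)$ if $\ord(q)$ is odd, and a finite subgroup of $PSL_2(k)$ normalized by
$\diag(1,-1)$ if $\ord(q)$ is even.
\item For $q^4=1$, the $8$-dimensional algebra
$\mathfrak u_{2,q}(\mathfrak{sl}_2)^\circ/(b-ca^2)$.
\end{enumerate}
\end{theorem}

The construction in (a) is known \cite{Mu,AG,GV}. Part (b) says that $\Gamma=1$ in
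the last line of Table~1; we have not seen this in the literature.

Section~\ref{sec1} lists the standard facts that we quote, and Section~\ref{sec2}
turns Hypothesis~\ref{hyp} into a matrix equation. Sections~\ref{sec3}--\ref{sec5}
show that Table~1 is exhaustive. Section~\ref{sec6} constructs the extensions
and concludes both proofs, and Section~\ref{sec7} poses two questions.

\section{Background material}
\label{sec1}

We fix notation and prove two well-known lemmas. Our general reference is
\cite{Mo}. We write $\Delta(x)=\sum x_1\otimes x_2$, and $N^+$ for the augmentation
ideal of a Hopf algebra $N$.

\subsection{Quantum planes and Hopf actions}
Write $R=k\langle U\rangle/(r)$, with $r\in U\otimes U$ the relation displayed in the
introduction. Recall that $k_J[u,v]$ is not PI, and that $k_q[u,v]$ is PI
exactly when $q$ is a root of unity.

An action is \emph{inner faithful} if no nonzero Hopf ideal acts as zero. Its
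\emph{homological determinant} \cite[Definition 3.3]{KKZ} is, up to composition
with the antipode, the character by which $H$ acts on the lowest degree
component of the graded dual of
$$H^2_{\mathfrak m}(R)=\varinjlim\Ext^2_R(R/R_{\geq n},R).$$
It is \emph{trivial} if it equals the counit.

\subsection{The quantum special linear group}
The Hopf algebra $\cO_q=\cO_q(SL_2(k))$ is generated by the entries of
$X=(x_{ij})=\mat abcd$, with relations
\begin{equation}
\label{rel}
\begin{gathered}
ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\\
ad=1+q^{-1}bc,\qquad da=1+qbc.
\end{gathered}
\end{equation}
Its structure maps are $\Delta(x_{ij})=\sum_s x_{is}\otimes x_{sj}$,
$\epsilon(x_{ij})=\delta_{ij}$ and $S(X)=\mat{d}{-qb}{-q^{-1}c}{a}$. Hence
\begin{equation}
\label{S2}
S^2(a)=a,\qquad S^2(b)=q^2b,\qquad S^2(c)=q^{-2}c,\qquad S^2(d)=d.
\end{equation}
The generators keep their names in every quotient; in \cite{CKWZ} they are
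called $e_{11},e_{12},e_{21},e_{22}$. The elements $b$ and $c$ are normal, and each
generates a Hopf ideal.

\subsection{Standard facts}
We quote the following.
\begin{enumerate}[(F1)]
\item The antipode of a finite dimensional Hopf algebra has finite order
\cite{Ra}.
\item A finite dimensional commutative Hopf algebra is the algebra
$(kG)^\circ$ of functions on its group $G$ of characters
\cite[Sections 6.4 and 11.4]{Wa}. Thus the finite dimensional Hopf quotients of
the coordinate ring of an algebraic group correspond to its finite subgroups.
\item The monomials $a^ib^jc^s$ and $b^jc^sd^{i+1}$ ($i,j,s\geq0$) form a basis of
$\cO_q$ \cite[Section 4.1]{KS}.
\item If $yx=pxy$ with $p\in k^\times$ of order $m>1$, then $(x+y)^m=x^m+y^m$. For $j<m$
we have $(x+y)^j=\sum_{s=0}^j\binom js_p x^{j-s}y^s$, with all coefficients nonzero
\cite[Section IV.2]{Ka}.
\end{enumerate}
For the converse statements we also use Klein's list of polyhedral groups
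and, for Theorem~\ref{extra} only, the Nichols-Zoeller theorem.

In the next two lemmas, $K$ is any finite dimensional Hopf algebra.

\begin{lemma}
\label{prim}
Let $h\in K$ be grouplike, and let $y\in K$ commute with $h$ and satisfy
$\Delta(y)=y\otimes1+h\otimes y$. Then $y\in k(h-1)$.
\end{lemma}

\begin{proof}
The elements $h,y$ generate a commutative Hopf subalgebra. By (F2) they are
functions on a finite group, with $y(st)=y(s)+h(s)y(t)$. Averaging over $t$ gives
$\mu=y+\mu h$, where $\mu$ is the mean value of $y$.
\end{proof}

\begin{lemma}
\label{coinv}
Let $N\subseteq K$ be a commutative Hopf subalgebra with $N^+K=KN^+$, and let
$\pi:K\to K/N^+K$ be the projection. If $(\id\otimes\pi)\Delta(x)=x\otimes1$, then $x\in N$.
In particular, $S^2(x)=x$.
\end{lemma}

\begin{proof}
Define $\beta:K\to K\otimes_NK$ by $\beta(y)=\sum S(y_1)\otimes y_2$. Then
$\beta(ny)=\epsilon(n)\beta(y)$ for $n\in N$, so $\beta$ factors through $\pi$. Therefore
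$$1\otimes x=\sum x_1\beta(x_2)=x\beta(1)=x\otimes1 .$$
As $N$ is semisimple by (F2), there is a left $N$-linear projection $e:K\to N$.
Applying $y\otimes y'\mapsto y\,e(y')$ gives $e(x)=x$. Finally, $S^2=\id$ on $N$ by (F2).
\end{proof}

As usual, a sequence of Hopf algebra maps $N\hookrightarrow K\twoheadrightarrow\bK$ is
\emph{exact} if the second map has kernel $KN^+$.

\section{Hopf actions and the matrix of the coaction}
\label{sec2}

In this section we restate Hypothesis~\ref{hyp} in terms of $K=H^\circ$. For any
graded action, the kernel $kr$ of the multiplication $U\otimes U\to R_2$ is an
$H$-module. The next lemma is part of \cite[Theorem 2.1]{CKWZ}; we derive it
from the definition, using the same resolution.

\begin{lemma}
\label{hdet}
The homological determinant is trivial precisely when $H$ acts on $kr$ by the
counit.
\end{lemma}

\begin{proof}
The maps in the minimal resolution
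$$0\to R\otimes kr\to R\otimes U\to R\to k\to0$$
come from multiplication, so they are $H$-linear. By AS regularity,
$\Ext^i_R(k,R)$ vanishes for $i\neq2$ and is one-dimensional for $i=2$. Thus
$\Ext^2_R(k,R)$ is the $H$-module $\Hom_k(kr,R_0)=(kr)^*$, in degree $-2$. By the
same vanishing, the modules $\Ext^2_R(R/R_{\geq n},R)$ filter $H^2_{\mathfrak m}(R)$, with
successive quotients $\Ext^2_R(R_{\geq n}/R_{\geq n+1},R)$ in degrees $-2-n$. So the top
degree component of $H^2_{\mathfrak m}(R)$ is $(kr)^*$, which is trivial exactly when
$kr$ is.
\end{proof}

An action of $H$ is the same as a right coaction $\rho$ of $K$. Write
$$\rho(u)=u\otimes a+v\otimes c,\qquad \rho(v)=u\otimes b+v\otimes d,\qquad
X=\mat abcd\in M_2(K).$$
Let $E$ be the coefficient matrix of $r$. Thus $E=\mat{0}{-q}{1}{0}$ for $k_q[u,v]$, and
$E=\mat{-1}{-1}{1}{0}$ for $k_J[u,v]$.

\begin{proposition}
\label{matrix}
Under Hypothesis~\ref{hyp}, the algebra $K$ is generated by $a,b,c,d$, and
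$$XEX^T=E,\qquad S(X)=EX^TE^{-1}.$$
For $R=k_q[u,v]$, the actions satisfying Hypothesis~\ref{hyp} correspond to the
finite dimensional Hopf quotients $K\neq k$ of $\cO_q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{hdet}, condition (4) means $\rho(r)=r\otimes1$, which is the first
equation. The second follows since $S(X)=X^{-1}$. In particular, $a,b,c,d$
generate a Hopf subalgebra. The Hopf ideals of $H$ that kill $R$ are the
annihilators of the Hopf subalgebras of $K$ containing $a,b,c,d$. So inner
faithfulness means that these elements generate $K$.

For $k_q[u,v]$ we get $S(X)=\mat{d}{-qb}{-q^{-1}c}{a}$, and the entries of
$XS(X)=S(X)X=1$ give \eqref{rel}. Conversely, \eqref{rel} implies $XEX^T=E$, so the
coaction of a Hopf quotient of $\cO_q$ on $k\langle U\rangle$ fixes $r$ and descends to
$R$.
\end{proof}

Two changes of basis will be used for $k_q[u,v]$. \emph{Rescaling} $v$ replaces
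$(b,c)$ by $(\lambda b,\lambda^{-1}c)$. The \emph{symmetry} $u\leftrightarrow v$ replaces
$(a,b,c,d,q)$ by $(d,c,b,a,q^{-1})$.

\section{Proof of Theorem \ref{main}: $R$ is commutative or non-PI}
\label{sec3}

These cases follow at once from (F1) and (F2).

\begin{proposition}
\label{easy}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}[(a)]
\item If $R=k[u,v]$, then $H\cong k\tG$ for a finite subgroup $\tG$ of $SL_2(k)$.
\item If $R=k_q[u,v]$ with $\ord(q)=\infty$, then $H\cong kC_n$.
\item If $R=k_J[u,v]$, then $H\cong kC_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is (F2), since $\cO_1=\cO(SL_2(k))$. For the rest, choose $s\geq1$ with
$S^{2s}=\id$.

(b) By \eqref{S2}, $b=c=0$. So $K$ is generated by the grouplike element
$a=d^{-1}$, and $K\cong kC_n$, which is self-dual.

(c) Proposition~\ref{matrix} gives $S^2(X)=PXP^{-1}$, where
$P=-E(E^T)^{-1}=\mat{1}{-2}{0}{1}$. So $X$ commutes with $P^s=\mat{1}{-2s}{0}{1}$, which means
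that $c=0$ and $d=a$. Then $a$ is grouplike and $a^{-1}b$ is primitive, so $b=0$ by
Lemma~\ref{prim}. Now $XEX^T=E$ says that $a^2=1$.
\end{proof}

These actions exist. Indeed, $r$ is fixed by $SL_2(k)$ if $R=k[u,v]$, by every
$\diag(\lambda,\lambda^{-1})$ if $R=k_q[u,v]$, and by $-1$ in all cases.

\section{Proof of Theorem \ref{main}: $q=-1$}
\label{sec4}

We obtain $\cO_{-1}$ from $\cO_1$ by changing signs in the product, as in
\cite{BNY1}. The even and the odd functions on $SL_2(k)$ form subcoalgebras
that grade $\cO_1$ by $\mathbb Z/2$, and the even part is $\cO(PSL_2(k))$. Let $\theta$ be the
Hopf automorphism given by conjugation by $t=\diag(1,-1)$. It fixes $a,d$ and
negates $b,c$. Put
$$f*g=fg\quad(f\text{ even}),\qquad f*g=f\,\theta(g)\quad(f\text{ odd}).$$
Since $\theta$ is a parity-preserving Hopf involution, $(\cO_1,*,\Delta)$ is a Hopf
algebra. Its antipode is $S$ on even functions and $\theta S$ on odd ones. The
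generators satisfy \eqref{rel} for $*$ with $q=-1$, and the monomials in (F3) change
only by signs. We may therefore identify
\begin{equation}
\label{twist}
\cO_{-1}=(\cO_1,*).
\end{equation}

\begin{definition}
\label{defD}
Let $\tG\subset SL_2(k)$ be a finite subgroup that contains $-1$ and is normalized by
$t$. Its ideal in $\cO_1$ is graded and $\theta$-stable, so $*$ descends to $(k\tG)^\circ$. We
write $\cD(\tG)$ for the resulting Hopf quotient of $\cO_{-1}$.
\end{definition}

\begin{proposition}
\label{minus}
Assume Hypothesis~\ref{hyp} with $R=k_{-1}[u,v]$. Then $H$ is $kC_n$, $kD_{2n}$,
$(kD_{2n})^\circ$, or $\cD(\tG)^\circ$ with $\tG$ nonabelian.
\end{proposition}

\begin{proof}
If $K$ is commutative, then by (F2) $H$ is the group algebra of a finite group of
scalar solutions of \eqref{rel}. These solutions are $\mat{\lambda}{0}{0}{\lambda^{-1}}$ and
$\mat{0}{\lambda}{\lambda^{-1}}{0}$. They form the group $k^\times\rtimes C_2$, whose finite subgroups
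are the cyclic and the dihedral groups.

Let $K=\cO_{-1}/I$ be noncommutative, and let $K_0,K_1$ be the images of the even and
odd parts. Then $K_0\cap K_1$ is an ideal and a subcoalgebra. If it were nonzero, it
would contain some $y$ with $\epsilon(y)=1$, and hence $\sum y_1S(y_2)=1$. Then $K=K_0$
would be commutative. So $K_0\cap K_1=0$; that is, $I$ is graded.

For homogeneous $f\in I$ we have $f\cO_1=f*\cO_1\subseteq I$, so $I$ is also an ideal for the
ordinary product. It is $\theta$-stable, because
$$\theta(f)=(da-cb)\,\theta(f)=d\,(a*f)-c\,(b*f).$$
Hence $I$ is stable under the ordinary antipode too. By (F2) it is the ideal of a
finite subgroup $\tG$. As $I$ is graded and $\theta$-stable, $\tG$ contains $-1$ and is
normalized by $t$. Thus $K=\cD(\tG)$.

Suppose finally that $\tG$ is abelian. Since $H=k\tG$ as an algebra, $U$ has a basis
with $\rho(u')=u'\otimes g$ and $\rho(v')=v'\otimes h$. The grouplike elements $g,h$ generate
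$K$, so they do not commute, and neither $gh$ nor $hg$ is $1$. Thus $r$ is a combination
of $u'\otimes u'$ and $v'\otimes v'$. Both occur, since $E$ is invertible. So $g^2=h^2=1$, and
$K\cong kD_{2n}$.
\end{proof}

The first paragraph of the proof exhibits the group actions. For $(kD_{2n})^\circ$,
note that $2r=(u+v)^2-(u-v)^2$, and grade $R$ by taking two generating reflections
as the degrees of $u+v$ and $u-v$. The remaining algebras are enumerated as
follows.

\begin{remark}
\label{count}
Let $\tG$ in Definition~\ref{defD} be nonabelian, so that $\cD(\tG)$ is not
cocommutative, and let $\Gamma=\tG/\{\pm1\}$. By \eqref{rel}, $\cD(\tG)$ is commutative exactly
when $ab,ac,bd,cd$ vanish on $\tG$. This says that $\tG$ consists of monomial matrices,
that is, that $t$ centralizes $\Gamma$. All involutions of $PGL_2(k)=PSL_2(k)$ are
conjugate. So the noncommutative $\cD(\tG)$ come from the involutions that normalize
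$\Gamma$ without centralizing it, taken up to conjugacy in the normalizer. Klein's
list gives:
\[
\begin{array}{|l|c|c|c|c|c|}
\hline
\Gamma & D_4 & D_{2n}\ (n\geq3) & A_4 & S_4 & A_5\\
\hline
\text{normalizer} & S_4 & D_{4n} & S_4 & S_4 & A_5\\
\text{classes of such involutions} & 1 & 2 & 2 & 2 & 1\\
\hline
\end{array}
\]
Thus each nonabelian binary polyhedral group yields one or two Hopf algebras
that are neither commutative nor cocommutative. These quotients of $\cO_{-1}$ are
named $\mathcal A[\tG]$ and $\mathcal B[\tG]$ in \cite{BN}, and collectively $\cD(\tG)$ in
\cite{CKWZ}.
\end{remark}

\section{Proof of Theorem \ref{main}: $q$ is a root of unity and $q^2\neq1$}
\label{sec5}

In this section and the next, $l=\ord(q)\geq3$ is finite and $m=\ord(q^2)$. Thus $l=m$
is odd, or $l=2m$. We let $K$ be a finite dimensional Hopf quotient of $\cO_q$.

\begin{lemma}
\label{red}
The comodule $U$ is simple if and only if $b\neq0$ and $c\neq0$ in $K$.
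\end{lemma}

\begin{proof}
If $c=0$ or $b=0$, then $ku$ or $kv$ is a subcomodule. Conversely, let $\lambda u+\mu v$ span
a one-dimensional subcomodule. Then $\lambda a+\mu b=\lambda g$ and $\lambda c+\mu d=\mu g$ for a
grouplike $g$. Applying $S^2-\id$ gives $\mu b=\lambda c=0$.
\end{proof}

\subsection{$U$ non-simple}
By symmetry we may assume that $c=0$. In $\cO_q/(c)$, the element $a=d^{-1}$ is
grouplike and $\Delta(b)=a\otimes b+b\otimes a^{-1}$. The two summands commute up to $q^2$, so
(F4) gives
\begin{equation}
\label{bm}
\Delta(b^m)=a^m\otimes b^m+b^m\otimes a^{-m}.
\end{equation}

\begin{definition}[{\cite[Definition 6.4]{CKWZ}}]
\label{defT}
Let $n$ be a positive multiple of $l$, and let $\alpha\in\{0,1\}$, with $\alpha=0$ if $q^m\neq1$.
The \emph{generalized Taft algebra} is
$$T_{q,\alpha,n}=\cO_q/\big(c,\ a^n-1,\ b^m-\alpha(a^m-a^{-m})\big).$$
\end{definition}

The first two relations leave a skew polynomial ring in $b$ over $kC_n$. In that
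ring the third relation is normal and monic, and it is skew-primitive by
\eqref{bm}. So $T_{q,\alpha,n}$ is a Hopf quotient of $\cO_q$ of dimension $mn$, in which $b\neq0$.

\begin{proposition}
\label{taft}
Suppose that $c=0$ in $K$, and let $n$ be the order of $a$. If $b=0$, then $K\cong kC_n$. If
$b\neq0$, then $l$ divides $n$, the elements $a^ib^j$ $(0\leq i<n,\ 0\leq j<m)$ form a basis
of $K$, and $K=T_{q,\alpha,n}$ after rescaling.
\end{proposition}

\begin{proof}
The first claim is clear, so let $b\neq0$. From $ba^n=q^na^nb$ we get $l\mid n$. By
\eqref{bm}, Lemma~\ref{prim} applies to $y=a^mb^m$ and $h=a^{2m}$. It gives
$b^m=\alpha(a^m-a^{-m})$ for some $\alpha\in k$. In particular $b^m$ commutes with $a$, so $b^m=0$
if $q^m\neq1$. After rescaling, $K$ is therefore a quotient of some $T_{q,\alpha,n}$.

It remains to prove linear independence. For $j<m$, the terms of
$$\Delta(b^j)=\sum_{s=0}^j\binom js_{q^2}a^{j-s}b^s\otimes b^{j-s}a^{-s}$$
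lie in distinct eigenspaces of $S^2\otimes\id$. The term $s=1$ shows that $b^j=0$ implies
$b^{j-1}=0$. Hence $b^j\neq0$ for all $j<m$. Since $S^2$ separates the exponents $j$, we need
only consider a relation $\sum_i\lambda_ia^ib^j=0$ with $j$ fixed. Apply $\Delta$ and keep the
terms with $s=0$. This gives $\sum_i\lambda_ia^{i+j}\otimes a^ib^j=0$, so all $\lambda_i$ vanish.
\end{proof}

\subsection{The Frobenius subalgebra}
We recall, with proof, the quantum Frobenius map \cite{PW,Ta}. If $l$ is odd, let
$G=SL_2(k)$, and let $Z\subset\cO_q$ be the subalgebra generated by $a^m,b^m,c^m,d^m$. If $l$ is
even, let $G=PSL_2(k)$, and let $Z$ be generated by the products of two of these
elements, squares included.

\begin{lemma}
\label{frob}
Let $\nu=q^{m^2}=\pm1$.
\begin{enumerate}[(a)]
\item The rule $x_{ij}\mapsto x_{ij}^m$ embeds $\cO_\nu$ in $\cO_q$ as a Hopf subalgebra. In
particular, $Z\cong\cO(G)$.
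\item If $l$ is odd, then $Z$ is central. If $l$ is even, then $x_{ij}f=\theta(f)x_{ij}$ for all
$f\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $b^m,c^m$ commute with $b,c$. The elements $a^m,d^m$ commute with $a,d$, by
symmetry and the computation
$$da^m=(1+qbc)a^{m-1}=a^{m-1}(1+q^{-1}bc)=a^md.$$
In all other cases, a generator and the $m$-th power of a generator commute up to
the sign $q^m$. Moreover,
$$a^md^m=\prod_{i=1}^m(1+q^{1-2i}bc)=1-(-q)^mb^mc^m=1+\nu b^mc^m .$$
So the rule defines an algebra map, which is injective by (F3). It respects $\Delta$ by
(F4), because the two summands of $\Delta(x_{ij})$ commute up to $q^2$. If $l$ is odd, then
$\nu=1$. If $l$ is even, then $Z$ is the even part of $\cO_{\pm1}$, which is $\cO(PSL_2(k))$ by
\eqref{twist}. This proves (a), and (b) follows from the commutation rules.
\end{proof}

\begin{definition}
\label{defu}
Let $\bO_q=\cO_q/(a^l-1,\,b^m,\,c^m,\,d^l-1)$. Following \cite[6.10 and 6.16]{CKWZ}, we
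denote it by $\mathfrak u_q(\mathfrak{sl}_2)^\circ$ for $l$ odd and by
$\mathfrak u_{2,q}(\mathfrak{sl}_2)^\circ$ for $l$ even.
\end{definition}

By Lemma~\ref{frob}, $Z^+\cO_q=\cO_qZ^+$ is a Hopf ideal, and the quotient by it is $\bO_q$.
This is clear for $l$ odd. For $l$ even, the relations $a^{2m}=1$ and $a^mb^m=a^mc^m=0$ give
$b^m=c^m=0$; conversely, $b^m=0$ gives $a^md^m=1$.

Let $N$ be the image of $Z$ in $K$. By (F2), $N=(k\Gamma)^\circ$ for a finite subgroup $\Gamma$ of $G$.
We obtain an exact sequence
\begin{equation}
\label{seq}
(k\Gamma)^\circ=N\hookrightarrow K\overset{\pi}{\twoheadrightarrow}\bK=K/N^+K,
\end{equation}
in which $\bK$ is a Hopf quotient of $\bO_q$.

\subsection{$U$ simple}
We now identify $\bK$, in the two steps described in the introduction.

\begin{lemma}
\label{lift}
If $\pi(b)=0$, then $b=0$ in $K$. The same holds for $c$.
\end{lemma}

\begin{proof}
If $\pi(b)=0$, then the algebra map $(\id\otimes\pi)\Delta$ sends $b$ to $b\otimes\pi(d)$ and $d$ to
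$d\otimes\pi(d)$. As $\pi(d)^l=1$, Lemma~\ref{coinv} shows that $S^2$ fixes $b^{l-1}d$ and
$bd^{l-1}$. But $S^2$ multiplies these elements by $q^{-2}$ and $q^2$, respectively. Hence
$$b^{l-1}d=0,\qquad bd^{l-1}=0.$$
Multiply the identity $q\,ad-q^{-1}da=q-q^{-1}$ on the left by $b^{l-1}$. By the first
equation, $b^{l-1}=0$. So $da=1+qbc$ is invertible, and therefore so is $d$. The second
equation now gives $b=0$. The claim for $c$ follows by symmetry.
\end{proof}

\begin{proposition}
\label{small}
Let $L$ be a Hopf quotient of $\bO_q$ in which $b\neq0$ and $c\neq0$. Then either $L=\bO_q$ and
$\dim L=lm^2$, or $l=4$ and, after rescaling, $L=\bO_q/(b-ca^2)$ and $\dim L=8$.
\end{proposition}

\begin{proof}
Since $d=a^{-1}(1+q^{-1}bc)$, both $\bO_q$ and $L$ are spanned by the monomials
\begin{equation}
\label{mon}
a^ib^jc^s\qquad(0\leq i<l,\quad 0\leq j,s<m).
\end{equation}

\noindent\underline{Case 1}: $b\notin(c)$ and $c\notin(b)$ in $L$. By Proposition~\ref{taft} and
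symmetry, $L/(c)$ has basis $\{a^ib^j\}$ and $L/(b)$ has basis $\{a^ic^s\}$, with exponents as
in \eqref{mon}. The algebra map $L\to L/(b)\otimes L/(c)$ induced by $\Delta$ is given by
$$a\mapsto a\otimes a,\qquad b\mapsto a\otimes b,\qquad c\mapsto c\otimes a.$$
It sends $a^ib^jc^s$ to a nonzero multiple of $a^{i+j}c^s\otimes a^{i+s}b^j$, and these are
distinct basis vectors. So the monomials \eqref{mon} are independent in $L$, and
$L=\bO_q$.

\smallskip
\noindent\underline{Case 2}: $b\in(c)$. Then $b$ is a combination of the monomials \eqref{mon}
with $s\geq1$. The automorphisms $S^2$ and $y\mapsto a^{-1}ya$ multiply such a monomial by
$q^{2(j-s)}$ and $q^{j+s}$. So we need only keep those with $q^{2(j-s)}=q^2$ and $q^{j+s}=q$.
These equations give $q^{4s}=1$, which is impossible for $l$ odd because $0<s<l$.
Hence $l=2m$, and $0<j+s<2m$ forces $j+s=1$. Thus $j=0$, $s=1$, $l=4$, and
$$b=\sum_{i=0}^3\lambda_i\,ca^i\qquad(\lambda_i\in k).$$

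The grouplike element $a$ of $L/(c)$ has order $4$. Otherwise $a^2-1$ would lie in the
square-zero ideal $(c)$, so that $0=(a^2-1)^2=2-2a^2$ in $L$, contrary to
$ca^2=-a^2c\neq0$. The coaction $L\to L\otimes L/(c)$ is therefore a $\mathbb Z/4$-grading of $L$, with
$\deg a=\deg c=1$ and $\deg b=-1$. Comparing degrees gives $b=\lambda_2ca^2$, and we rescale so
that $\lambda_2=1$. The eight elements $a^i,ca^i$ span $\bO_q/(b-ca^2)$. They are independent in
$L$, since they are nonzero and no two have both the same degree and the same
$S^2$-eigenvalue. So $L=\bO_q/(b-ca^2)$.

\smallskip
\noindent\underline{Case 3}: $c\in(b)$. By symmetry, $c$ is a nonzero multiple of $bd^2$. As $d$ is
invertible, we are in Case~2.
\end{proof}

\begin{theorem}
\label{simple}
If $U$ is simple, then \eqref{seq} is one of the exact sequences in Table~1.
\end{theorem}

\begin{proof}
By Lemmas~\ref{red} and~\ref{lift}, $b$ and $c$ are nonzero in $\bK$. Now apply
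Proposition~\ref{small}.
\end{proof}

\section{Existence and uniqueness of the extensions}
\label{sec6}

We have shown that Table~1 is exhaustive, and we turn to the converse for $U$
simple. Call a finite subgroup $\Gamma$ of $G$ \emph{admissible} if $l$ is odd or $t$ normalizes
$\Gamma$. Every finite subgroup has an admissible conjugate: a cyclic one can be
diagonalized, and Remark~\ref{count} covers the others. Let $I_\Gamma\subset Z$ be the ideal of
an admissible $\Gamma$. By Lemma~\ref{frob}, $I_\Gamma\cO_q$ is a Hopf ideal. Put
$$K_\Gamma=\cO_q/I_\Gamma\cO_q.$$

\begin{proposition}
\label{exist}
The Hopf algebra $K_\Gamma$ is finite dimensional, $U$ is a simple comodule over it, and
its sequence \eqref{seq} is $(k\Gamma)^\circ\hookrightarrow K_\Gamma\twoheadrightarrow\bO_q$. Conversely, if
$\bK=\bO_q$ in \eqref{seq}, then $\Gamma$ is admissible and $K=K_\Gamma$.
\end{proposition}

\begin{proof}
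The central elements $a^l,b^l,c^l,d^l$ lie in $Z$, so $\cO_q$ is a finitely generated faithful
$Z$-module. Hence $K_\Gamma$ is finite dimensional. By Nakayama's lemma,
$Z\cap\mathfrak n\cO_q=\mathfrak n$ for each maximal ideal $\mathfrak n$ of $Z$. Therefore $Z\cap I_\Gamma\cO_q=I_\Gamma$, and
the sequence is as stated. Since $\bO_q$ maps onto $T_{q,0,l}$, we have $b\neq0$ in $K_\Gamma$. By
symmetry $c\neq0$, so $U$ is simple.

For the converse, suppose first that $l$ is even and that $f\in Z$ vanishes in $K$. Then so
do $\theta(f)a=af$ and $\theta(f)b=bf$, and hence $\theta(f)=\theta(f)(ad-q^{-1}bc)$. So $\Gamma$ is admissible
for either parity of $l$, and $K_\Gamma$ maps onto $K$. By the Nichols-Zoeller theorem, a finite
dimensional Hopf algebra is free over each Hopf subalgebra
\cite[Theorem 3.1.5]{Mo}. So both algebras have dimension $|\Gamma|\dim\bO_q$.
\end{proof}

\begin{proposition}
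\label{eight}
Let $l=4$. Then $W=\bO_q/(b-ca^2)$ is a Hopf quotient of $\cO_q$ over which $U$ is simple. If
$\bK=W$ in \eqref{seq}, then $K=W$.
\end{proposition}

\begin{proof}
Put $z=bd-ca$. Since $q+q^{-1}=0$, we have $ad+qbc=da+q^{-1}bc=1$, and expanding gives
\begin{equation}
\label{dz}
\Delta(z)=1\otimes z+bd\otimes d^2-ca\otimes a^2+ac\otimes b^2-db\otimes c^2.
\end{equation}
In $\bO_q$ we have $b^2=c^2=0$, and $h=a^2=d^2$ is grouplike with $h^2=1$. So there $z$ is
skew-primitive and $za=b-ca^2$. Hence $W$ is a Hopf algebra. The representation
$a=d^{-1}=\diag(1,q)$, $c=-b=\mat0100$ shows that $b$ and $c$ are nonzero in $W$.

Suppose that $\bK=W$. The map $(\id\otimes\pi)\Delta$ sends each $y\in\{z,a^2,b^2\}$ to $y\otimes h$. By
Lemma~\ref{coinv}, $S^2$ fixes $za^2$ and $zb^2$. It also negates them, so they vanish.
Hence $z=z(a^2d^2-b^2c^2)=0$ in $K$. Comparing
$$0=za=b+qb^2c-ca^2\qquad\text{with}\qquad 0=q\,az=b+q^{-1}b^2c-ca^2,$$
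we get $b^2c=0$ and $b=ca^2$. So $a$ and $d$ are invertible, and $b$ and $c$ are nilpotent.
By Lemma~\ref{frob}(a), $b^2$ and $c^2$ lie in a commutative Hopf subalgebra of $K$, so they
vanish by (F2). Now \eqref{dz} reads $0=bd\otimes(d^2-a^2)$. Thus $a^2=d^2$, and
$a^4=d^4=a^2d^2=1$. So $K$ is a quotient of $\bO_q$, and $K=\bK$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{extra}]
Table~1 is exhaustive by Propositions~\ref{easy}, \ref{minus} and~\ref{taft} and
Theorem~\ref{simple}. By Proposition~\ref{matrix}, its lines are realized by the examples
in Sections~\ref{sec3} and~\ref{sec4}, by Definition~\ref{defT}, and by
Propositions~\ref{exist} and~\ref{eight}. The last two results, with
Theorem~\ref{simple}, also give Theorem~\ref{extra}.

Parts (a) and (b) of Theorem~\ref{main} follow from Proposition~\ref{easy}. For (c), use
Remark~\ref{count} if $q=-1$. Otherwise take $K=T_{q,0,l}$, in which $ab\neq ba$ and $S^2\neq\id$.
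For (d), every $H$ in Sections~\ref{sec3} and~\ref{sec4} is isomorphic as an algebra to a
group algebra or to a product of copies of $k$, and so is semisimple.
\end{proof}

\section{Further questions}
\label{sec7}

The problem of dropping condition (4) from Hypothesis~\ref{hyp} is raised in
\cite[Section 8]{CKWZ}. The equation of Proposition~\ref{matrix} then becomes
$XEX^T=DE$, with $D$ grouplike.

\begin{question}
Can the two steps of Section~\ref{sec5} be carried out when $D\neq1$?
\end{question}

The proof of Lemma~\ref{lift} does not depend on the parity of $\ord(q)$. This suggests
trying it in higher rank.

\begin{question}
Is there an equally short proof of an analogue of Lemma~\ref{lift} for $\cO_q(SL_n(k))$, at
roots of unity of any order greater than two?
\end{question}

\end{document}
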